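\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Hom}{Hom}

\title{Lefschetz duality for intersection homology without stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define intersection homology for locally compact pseudomanifolds, with or without boundary, which need not have a collar or a stratification. We prove that Poincar\'e--Lefschetz duality holds exactly when the groups are locally of finite rank. We verify this condition for orbit spaces of continuous actions of compact Lie groups on topological manifolds, with no tameness assumption on the action. We also verify it for Euclidean neighborhood retracts whose singular set has dimension at most one.
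\end{abstract}

\maketitle

\section{Introduction}

Intersection homology restores Poincar\'e duality on singular spaces. Its usual constructions require the space to look, at least homologically, like the product of a cell and a cone near each point.

M. Goresky and R. MacPherson \cite{gm1,gm2} proved duality for stratified pseudomanifolds. It was extended to CS sets by N. Habegger and L. Saper \cite{hs}. G. Friedman \cite{f} extended it to the homotopically stratified spaces that F. Quinn \cite{q} introduced with topological group actions in mind. In the presence of a boundary one traditionally asks for a collar as well. G. Valette \cite{v} removed the collar for subanalytic sets, by attaching to each perversity a suitable perversity on the boundary. His proof still relies on the local conic structure and on Hardt's triviality theorem.

This raises the question of how much local structure duality really needs. We show that it needs only finite dimensionality. Here a pseudomanifold is a locally compact space which is an oriented manifold outside a closed set of codimension at least two. Nothing else is assumed about this set, or about the way the manifold approaches it. We prove the following.

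\begin{enumerate}
\item Every such space, with or without boundary, has topologically invariant intersection homology groups over a field. On stratified pseudomanifolds they are the usual groups. They satisfy Poincar\'e--Lefschetz duality on all open subsets if and only if they are locally of finite rank (Theorems \ref{thm_poincare} and \ref{thm_lefschetz}).
\item Let a compact Lie group act continuously on a closed oriented topological manifold. If the orbit space is a pseudomanifold, its rational intersection homology is finite dimensional and satisfies Poincar\'e duality (Theorem \ref{thm_orbit}). We assume neither local linearity nor Quinn's conditions.
\item Duality holds for Euclidean neighborhood retracts (ENRs) whose singular set has dimension at most one (Theorem \ref{thm_enr}). It can fail when this dimension is two (Example \ref{exa_enr}).
\end{enumerate}

The main tool is a family of perverse $t$-structures on \emph{all} complexes of sheaves on a space. It is defined without strata and is compatible with Verdier duality (Theorem \ref{thm_t}).

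The $t$-structures of \cite{bbd} on a topological space depend on a stratification. O. Gabber \cite{ga} and M. Kashiwara \cite{ka} treat non-constructible complexes by conditions on supports. Our starting point is rather A. Bondal's observation \cite{bon} that the perverse coherent $t$-structures are generated by the standard one and its dual. His argument uses that duality is an equivalence, which is false for general sheaves. We replace it by a polarity in the spirit of Tor-pairs. The proof of (2) adapts the Euler class transfer \cite{bg} to the map $M/T\to M/G$, where $T$ is a maximal torus. For related splittings in algebraic geometry see \cite{wo}.

\subsection*{Content of the paper}
Section \ref{s_lem} contains three lemmas on sheaves. We construct the $t$-structures in Section \ref{s_t} and intersection homology in Section \ref{s_ih}. Duality is proved in Section \ref{s_dual}. Sections \ref{s_enr} and \ref{s_orb} establish finiteness for ENRs and for orbit spaces. We end with some remarks and an example.

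\subsection*{Some notations and conventions}
We fix a field $k$. A {\bf space} is locally compact, separable, metrizable and of finite covering dimension. We write $\D(X)$ for the unbounded derived category of sheaves of $k$-vector spaces, $(\D^{\le a},\D^{\ge a})$ for its standard $t$-structure, $\omega_X$ for the dualizing complex and $\DD$ for Verdier duality. All functors are derived. We use base change, the projection formula and the identities $\DD f_!=f_*\DD$ and $\DD f^*=f^!\DD$ \cite{ks,sp}. For $A\subset X$ locally closed, $k_A$ is the constant sheaf on $A$ extended by zero. A subcategory is {\bf thick} if it is triangulated and closed under direct summands.

Dimension is cohomological: $\dim X\le s$ means that $H^j_c(V;k)=0$ for all open $V$ and all $j>s$. Equivalently, $\omega_X\in\D^{\ge -s}$. It does not exceed the covering dimension. If the fibers of a map $f$ have dimension at most $d$, then
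\begin{equation}\label{eq_fib}
f_!\D^{\le a}\subset \D^{\le a+d},\qquad f^!\D^{\ge a}\subset \D^{\ge a-d}.
\end{equation}
We call $f$ {\bf light} if $d=0$. The dimension of its source is then at most that of its target.

A {\bf $k$-manifold} of dimension $n$ is a space $U$ with an isomorphism $\omega_U\simeq k_U[n]$, for instance an oriented topological manifold. A {\bf decomposition} is a finite partition into locally closed sets, ordered so that the union of each initial segment is open.

\section{Three preliminary lemmas}\label{s_lem}

\subsection{Complexes of finite type}
We write $W\Subset V$ if $W$ and $V$ are open and $W$ is relatively compact in $V$.

\begin{dfn}
A complex $F\in\D(X)$ is {\bf of finite type} if $H^j_c(W;F)\to H^j_c(V;F)$ has finite rank for all $j$ and all $W\Subset V$.
\end{dfn}

This condition goes back to Wilder \cite{wi}, and its relation to duality is classical \cite{bm}.

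\begin{lem}\label{lem_ft}
$F$ is of finite type if and only if $F\to\DD\DD F$ is an isomorphism.
\end{lem}

\begin{proof}
Set $A_W=H^j_c(W;F)$, so that $H^{-j}(W;\DD F)=A_W^*$. For $K$ compact we have $H^j_K(X;\DD\DD F)=H^{-j}(K;\DD F)^*$. The compact subsets and the relatively compact open subsets of $V$ are mutually cofinal. Hence $F\to\DD\DD F$ induces on $H^j_c(V;\cdot)$ the natural injection
$$A_V=\varinjlim_{W\Subset V}A_W\longrightarrow \varinjlim_{W\Subset V}A_W^{**}.$$
The functors $H^j_c(V;\cdot)$ detect isomorphisms, because $F_x$ is the cone of $\Gamma_c(X\setminus x;F)\to\Gamma_c(X;F)$.

If $F$ is of finite type and $W\Subset W'$, then $A_W^{**}$ maps into $A_{W'}$, so the injection is onto. Conversely, suppose that it is onto, and let $J$ be the image of $A_W$ in $A_V$. Inside $A_V^{**}$ we get $J^{**}\subset A_V$. As $J^{**}\cap A_V=J$, we have $J=J^{**}$, and $J$ is finite dimensional.
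\end{proof}

Thus the complexes of finite type form a thick subcategory, stable under $\DD$ and under proper direct images. It contains the constructible complexes on a polyhedron. It also contains $k_X$ when $X$ is an ENR. Indeed, $k_X$ is then a direct summand of $r_*k$, where $r$ is a proper retraction of a closed polyhedral neighborhood onto $X$.

\subsection{Extension of morphisms}

\begin{lem}\label{lem_ext}
Let $U\subset X$ be open, let $A,B\in\D(X)$, and fix a decomposition of $X\setminus U$. Assume that each piece, with inclusion $h$, has a $t$-structure for which $h^*A$ lies in degrees $\le b-1$ and $h^!B$ in degrees $\ge b+1$, for some $b$. Then $\Hom(A,B)\to\Hom(A|_U,B|_U)$ is bijective.
\end{lem}

\begin{proof}
Adding the pieces one at a time, we may assume that there is only one. Let $j$ be the inclusion of $U$. Apply $\Hom(A,\cdot)$ to the triangle $h_*h^!B\to B\to j_*j^*B$. Both $\Hom(h^*A,h^!B)$ and $\Hom(h^*A,h^!B[1])$ vanish.
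\end{proof}

\subsection{Polar classes}
Set $\langle A,B\rangle=\Gamma_c(X;A\otimes B)$. The {\bf polar} of a class $\mathcal G$ of complexes is
$$\mathcal G^\circ=\{B:\ H^j\langle A,B\rangle=0\ \text{ for all } A\in\mathcal G \text{ and } j>0\}.$$
A {\bf polar class} is the polar of a \emph{set} of complexes. The intersection of two polar classes is a polar class.

\begin{lem}\label{lem_polar}
Let $\A$ be a polar class. Then $\A^\circ$ is a polar class and $\A^{\circ\circ}=\A$. Moreover, $\A$ is the part in degrees $\le0$ of a $t$-structure. For this $t$-structure, $\DD F$ lies in degrees $\ge0$ if and only if $F\in\A^\circ$.
\end{lem}

\begin{proof}
Write $\A=\mathcal G^\circ$ with $\mathcal G$ a set. The equality $\A^{\circ\circ}=\A$ is formal.

Regard $\D(X)$ as a presentable stable $\infty$-category. The functor $B\mapsto(\langle A,B\rangle)_{A\in\mathcal G}$ preserves colimits, and $\A$ is the preimage of $\prod\D^{\le0}(\mathrm{pt})$. So $\A$ is closed under colimits and extensions, and it is presentable by \cite[5.5.3.13]{l1}. Such a subcategory defines a $t$-structure \cite[1.4.4.11]{l2}. It is generated under colimits by a set $\mathcal G'$, and then $\A^\circ=\mathcal G'^{\,\circ}$.

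The last assertion follows from $\Hom(A,\DD F[-j])=(H^j\langle A,F\rangle)^*$.
\end{proof}

The basic example is the {\bf soft $t$-structure} $(\So^{\le b},\So^{\ge b})$, given by
$$\So^{\le b}=\{F:\ H^j_c(V;F)=0\ \text{ for all open } V \text{ and } j>b\}.$$
The sheaves $k_V$ generate $\D^{\le 0}$ under colimits. The skyscraper sheaves lie in $\So^{\le0}$, and pairing with them gives the stalks. Hence
\begin{equation}\label{eq_DS}
(\D^{\le a})^\circ=\So^{\le -a},\qquad (\So^{\le -a})^\circ=\D^{\le a},\qquad \So^{\le a}\subset\D^{\le a}\subset\So^{\le a+\dim X}.
\end{equation}
The projection formula gives $\langle f_!A,B\rangle=\langle A,f^*B\rangle$. By (\ref{eq_fib}), if the fibers of $f$ have dimension at most $d$, then
\begin{equation}\label{eq_fibS}
f^*\So^{\le b}\subset\So^{\le b+d}.
\end{equation}
On a $k$-manifold of dimension $n$ we have $k=\DD k[-n]\in\So^{\ge n}$.

\section{Perverse $t$-structures without strata}\label{s_t}

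A {\bf dimension function} is a map $\pi:\mathbb Z\to\mathbb Z$ such that $\pi(s)-\pi(s+1)\in\{0,1\}$ for all $s$. Its dual $\pi^*(s)=-s-\pi(s)$ is again a dimension function.

\begin{thm}\label{thm_t}
For every space $X$ and every dimension function $\pi$ there is a canonical $t$-structure $({}^\pi\D^{\le0},{}^\pi\D^{\ge0})$ on $\D(X)$ with the following properties.
\begin{enumerate}
\item $F\in{}^\pi\D^{\le0}$ if and only if $\DD F\in{}^{\pi^*}\D^{\ge0}$.
\item If $\dim X\le s$, the $t$-structure depends only on $\pi(0),\dots,\pi(s)$, and
$$\D^{\le\pi(s)}\subset{}^\pi\D^{\le0}\subset\So^{\le\pi(s)+s},\qquad {}^\pi\D^{\ge0}\subset\D^{\ge\pi(s)}.$$
\item If $f$ is light, then $f_!$ and $f^*$ preserve ${}^\pi\D^{\le0}$, while $f_*$ and $f^!$ preserve ${}^\pi\D^{\ge0}$.
\item Let $h$ run over the inclusions of the pieces of a decomposition of $X$. Then $F\in{}^\pi\D^{\le0}$ if and only if every $h^*F$ lies in ${}^\pi\D^{\le0}$. Likewise $F\in{}^\pi\D^{\ge0}$ if and only if every $h^!F$ lies in ${}^\pi\D^{\ge0}$.
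\item If $\mathcal L$ is a local system of finite rank on a topological $s$-manifold, then $\mathcal L[-\pi(s)]$ lies in the heart.
\end{enumerate}
Adding a constant to $\pi$ shifts the $t$-structure: ${}^{\pi+a}\D^{\le0}={}^\pi\D^{\le a}$. The functions $\pi(s)=0$ and $\pi(s)=-s$ give the standard and the soft $t$-structures.
\end{thm}

By (4) and (5), on the constructible complexes of a stratified space we recover the $t$-structure of \cite{bbd}.

\begin{proof}
Fix $n\ge\max(\dim X,0)$. We define classes $\A_s(\pi)$ and $\A_s(\pi^*)$ by downward induction on $s$, starting from $\A_{n+1}(\pi)=\A_{n+1}(\pi^*)=\D(X)$. For each $s$, exactly one function $\lambda\in\{\pi,\pi^*\}$ satisfies $\lambda(s)=\lambda(s+1)$. Set
\begin{equation}\label{eq_rec}
\A_s(\lambda)=\A_{s+1}(\lambda)\cap\D^{\le\lambda(s)},\qquad \A_s(\lambda^*)=\A_s(\lambda)^\circ .
\end{equation}
By Lemma \ref{lem_polar}, for $s\le n$ these are polar classes and each is the polar of the other. We put ${}^\pi\D^{\le0}=\A_0(\pi)$. The same lemma gives the $t$-structure and $(1)$. The final assertions of the theorem are clear from (\ref{eq_rec}) and (\ref{eq_DS}).

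{\it Independence of $n$.} We claim that if $\dim X-1\le s\le n$, then
\begin{equation}\label{eq_top}
\A_s(\lambda)=\D^{\le\lambda(s)},\qquad \A_s(\lambda^*)=\So^{\le\lambda^*(s)+s}.
\end{equation}
This is true for $s=n$. Suppose that it holds for some $s\ge\dim X$. By (\ref{eq_DS}) we get
\begin{equation}\label{eq_incl}
\D^{\le\mu(s)}\subset\A_s(\mu)\qquad\text{for }\mu=\pi\text{ and for }\mu=\pi^*.
\end{equation}
Together with (\ref{eq_rec}), this gives (\ref{eq_top}) for $s-1$. The claim follows, and so the construction does not depend on $n$.

{\it Proof of $(2)$.} If $s\ge1$, by (\ref{eq_top}) we may start the induction at $s-1$. It then involves only $\pi(0),\dots,\pi(s)$. If $s=0$, the standard and soft $t$-structures coincide and $\A_0(\pi)=\D^{\le\pi(0)}$.

For $r<s$, the class $\A_r(\pi)$ either contains $\A_{r+1}(\pi)$ or is its intersection with $\D^{\le\pi(r)}$. Since $\pi(r)\ge\pi(s)$, the first inclusion follows from (\ref{eq_incl}). The second is obtained from the first, written for $\pi^*$, by taking polars. The third is obtained from the first by taking right orthogonals.

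{\it Proof of $(3)$.} Use the same $n$ for the source and the target. We show by downward induction that $f_!$ and $f^*$ preserve both classes in (\ref{eq_rec}). They preserve $\D^{\le\lambda(s)}$, hence $\A_s(\lambda)$. By the identity $\langle f_!A,B\rangle=\langle A,f^*B\rangle$, they then preserve its polar. The assertion on $f_*$ and $f^!$ follows by adjunction.

{\it Proof of $(4)$.} Inclusions are light. Moreover $F$ is an iterated extension of the $h_!h^*F$, and also of the $h_*h^!F$. So $(3)$ applies.

{\it Proof of $(5)$.} By $(2)$, $\mathcal L[-\pi(s)]\in{}^\pi\D^{\le0}$. This complex is the Verdier dual of $\mathcal L'[-\pi^*(s)]$ for another local system $\mathcal L'$. It therefore lies in ${}^\pi\D^{\ge0}$, by $(1)$ and $(2)$.
\end{proof}

\section{Intersection homology}\label{s_ih}

\subsection{Minimal extensions}
Fix an integer $n$. A {\bf perversity} is a sequence $p=(p_0,\dots,p_n)$ with $p_0=-1$ and $p_{c+1}-p_c\in\{0,1\}$. It is {\bf classical} if $p_2=0$. Throughout, $q$ denotes the complementary perversity, $q_c=c-2-p_c$.

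Set $\pi_p(s)=p_{n-s}+1$ for $0\le s\le n$, and extend $\pi_p$ by constants to $\mathbb Z$. On spaces of dimension at most $n$ we write ${}^p\D$ for ${}^{\pi_p}\D$ and put $F^\vee=\DD F[-n]$. Since $\pi_p^*=\pi_q-n$ on $[0,n]$, Theorem \ref{thm_t} gives
\begin{equation}\label{eq_pq}
F\in{}^p\D^{\le-1}\iff F^\vee\in{}^q\D^{\ge1}.
\end{equation}

Let $\dim X\le n$, let $j:U\to X$ be an open inclusion, and let $i:Z\to X$ be its complement. We say that $P\in\D(X)$ is {\bf $p$-minimal} along $Z$ if
$$i^*P\in{}^p\D^{\le-1}\qquad\text{and}\qquad i^!P\in{}^p\D^{\ge1}.$$
Every $F\in\D(U)$ has a $p$-minimal extension, namely the fiber of $j_*F\to i_*\,{}^p\tau_{\ge0}\,i^*j_*F$. By Lemma \ref{lem_ext} it is unique, and morphisms extend uniquely. We get a fully faithful additive functor
$$E_p:\D(U)\to\D(X).$$
By Theorem \ref{thm_t}\,(3) and base change, $E_p$ commutes with restriction to open subsets and with direct images by proper light maps.

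\subsection{Pseudomanifolds}

\begin{dfn}
A {\bf regular part} of an $n$-dimensional space $X$ is an open subset $U$ which is a $k$-manifold of dimension $n$ and satisfies $\dim(X\setminus U)\le n-1$. We set $IC_p=E_p(k_U)$ and
$$I^pH_j(X)=H^{n-j}_c(X;IC_p),\qquad I^pH_j^{BM}(X)=H^{n-j}(X;IC_p).$$
We call $X$ a {\bf pseudomanifold} if $U$ can be chosen with $\dim(X\setminus U)\le n-2$. For a pseudomanifold we always choose it so.
\end{dfn}

\begin{pro}\label{pro_ic}
Let $X$ be a pseudomanifold and let $p$ be classical.
\begin{enumerate}
\item $IC_p$ depends neither on $U$ nor on $p_1$. In particular it is a topological invariant.
\item If $X$ is a stratified pseudomanifold, then $IC_p$ is Deligne's sheaf, and our groups are those of \cite{gm1,gm2}.
\item Let $P$ be a bounded complex of finite type extending $k_U$. Assume that for $2\le c\le n$ the sheaves $\Hh^jP$ with $j>p_c$, and $\Hh^j(P^\vee)$ with $j>q_c$, vanish outside a closed set of dimension $<n-c$ (empty if $c=n$). Then $P\simeq IC_p$.
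\end{enumerate}
\end{pro}

The conditions in (3) are the support and cosupport axioms of \cite{gm2}. So whenever these axioms have a solution of finite type, that solution is $IC_p$.

\begin{proof}
$(1)$ The value $p_1$ is irrelevant by Theorem \ref{thm_t}\,(2). As $\pi_p(n-2)=\pi_q(n-2)=1$, the same statement and (\ref{eq_pq}) show that on a space of dimension at most $n-2$,
\begin{equation}\label{eq_cod2}
F\in\D^{\le0}\ \Longrightarrow\ F\in{}^p\D^{\le-1}\ \text{ and }\ F^\vee\in{}^p\D^{\ge1}.
\end{equation}
Hence $k_U=k_U^\vee$ is $p$-minimal along every closed subset of $U$ of dimension at most $n-2$. By Theorem \ref{thm_t}\,(4), removing such a set from $U$ does not change $IC_p$. Two regular parts are compared through their intersection.

$(2)$ Let $P$ be Deligne's sheaf and $h$ the inclusion of a stratum of codimension $c\geq 2$. Then $h^*P\in\D^{\le p_c}$ and $h^!P\in\D^{\ge p_c+2}$, and both have locally constant cohomology of finite rank \cite[\S3]{gm2}. By Theorem \ref{thm_t}\,(4) and (5), $P$ is $p$-minimal.

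$(3)$ If $\Hh^j(i^*P)\ne0$, let $c\ge2$ be the least integer with $j\le p_c$. This sheaf is supported on a closed set of dimension at most $n-c$. So $\Hh^j(i^*P)[-j]\in{}^p\D^{\le-1}$, by Theorem \ref{thm_t}\,(2) and (3). Thus $i^*P\in{}^p\D^{\le-1}$, and likewise $i^*(P^\vee)\in{}^q\D^{\le-1}$. By Lemma \ref{lem_ft} and (\ref{eq_pq}), $i^!P=(i^*(P^\vee))^\vee$ lies in ${}^p\D^{\ge1}$.
\end{proof}

\subsection{$\pa$-Pseudomanifolds}
The next definition is that of \cite{v}, without subanalyticity and without strata. Let $n\ge3$.

\begin{dfn}\label{dfn_pa}
A {\bf $\pa$-pseudomanifold} is a space $X$ together with a closed subset $\pa X$, for which there is a closed set $Z\subset X$ such that:
\begin{enumerate}
\item $N=X\setminus Z$ is an oriented topological $n$-manifold with boundary $\pa N=\pa X\setminus Z$;
\item $\dim Z\le n-2$ and $\dim(Z\cap\pa X)\le n-3$.
\end{enumerate}
\end{dfn}

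Let $p$ be classical. Following \cite{v}, its {\bf boundary perversity} is $\check p_c=p_{c+1}-p_3$, for $c\ge 2$. Let $\mathcal B_p$ be the complex $IC_{\check p}$ of the $(n-1)$-dimensional pseudomanifold $\pa X$. Let $E_p$ denote minimal extension from $N$ to $X$. Since $\pi_{\check p}=\pi_p-p_3$ on $[0,n-3]$, we have
$$E_p(k_{\pa N}[-p_3])=\mathcal B_p[-p_3].$$

On $N$ there is a triangle
\begin{equation}\label{eq_triN}
k_{\pa N}[-1]\overset{\iota}{\longrightarrow}k_{N\setminus\pa N}\longrightarrow k_N\overset{r}{\longrightarrow}k_{\pa N}.
\end{equation}
We extend it to a triangle on $X$,
\begin{equation}\label{eq_tri}
\mathcal B_p[-1]\longrightarrow\mathcal I_p\longrightarrow\mathcal R_p\longrightarrow\mathcal B_p,
\end{equation}
as follows. If $p_3=1$, the first arrow is $E_p(\iota)$ and $\mathcal R_p$ is its cone. If $p_3=0$, the last arrow is $E_p(r)$ and $\mathcal I_p$ is its fiber.

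The sheaves $k_N$ and $k_{N\setminus\pa N}$ are exchanged by $F\mapsto F^\vee$. Hence, by (\ref{eq_cod2}) and the proof of Proposition \ref{pro_ic}\,(1), the triangle does not depend on $Z$ up to isomorphism. We set
$$I^pH_j(X)=H^{n-j}_c(X;\mathcal I_p),\qquad I^pH_j(X;\pa X)=H^{n-j}_c(X;\mathcal R_p),$$
and define the Borel--Moore groups with closed supports. If $\pa X$ is empty, then $\mathcal I_p=\mathcal R_p=IC_p$. The triangle (\ref{eq_tri}) gives the exact sequence of the pair:
$$\cdots\to I^{\check p}H_j(\pa X)\to I^pH_j(X)\to I^pH_j(X;\pa X)\to I^{\check p}H_{j-1}(\pa X)\to\cdots.$$

\section{Lefschetz duality}\label{s_dual}

\subsection{The intersection pairing}

\begin{pro}\label{pro_pair}
Let $\dim X\le n$, let $U\subset X$ be open, and let $F\in\D(U)$ be of finite type. Set $P=E_p(F)$ and $Q=E_q(F^\vee)$. The evaluation map on $U$ extends uniquely to a pairing $P\otimes Q\to\omega_X[-n]$. Moreover, the following are equivalent:
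\begin{enumerate}
\item $P$ is of finite type;
\item $Q$ is of finite type;
\item the induced maps $Q\to P^\vee$ and $P\to Q^\vee$ are isomorphisms.
\end{enumerate}
\end{pro}

\begin{proof}
A pairing is the same thing as a morphism $\psi:Q\to P^\vee$. By (\ref{eq_pq}), $i^!(P^\vee)=(i^*P)^\vee$ lies in ${}^q\D^{\ge1}$. So $\psi$ exists and is unique, by Lemma \ref{lem_ext}. The map $P\to Q^\vee$ is the composite of $P\to P^{\vee\vee}$ with $\psi^\vee$. Hence (3) implies (1), by Lemma \ref{lem_ft}.

Assume (1). Then
$$(i^*(P^\vee))^\vee=i^!(P^{\vee\vee})=i^!P\in{}^p\D^{\ge1}.$$
Since (\ref{eq_pq}) is an equivalence, $i^*(P^\vee)\in{}^q\D^{\le-1}$. So $P^\vee$ is a $q$-minimal extension of $F^\vee$, and $\psi$ is an isomorphism. Therefore $P\to Q^\vee$ is an isomorphism as well. The equivalence of (2) and (3) follows by symmetry.
\end{proof}

\subsection{The duality theorems}
For every open set $V$ we have $H^j(V;P^\vee)=H_c^{n-j}(V;P)^*$. Taking $F=k_U$, we obtain the following.

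\begin{thm}\label{thm_poincare}
Let $X$ be a space with a regular part, for instance a pseudomanifold. For complementary perversities $p$ and $q$, the following are equivalent:
\begin{enumerate}
\item $I^pH_j(W)\to I^pH_j(V)$ has finite rank for all $j$ and all $W\Subset V$;
\item the same holds for $q$;
\item for all $j$ and all open $V\subset X$, the intersection pairing induces isomorphisms
$$I^qH^{BM}_{n-j}(V)\simeq I^pH_j(V)^*,\qquad I^pH^{BM}_{n-j}(V)\simeq I^qH_j(V)^*.$$
\end{enumerate}
If they hold and $X$ is compact, then $I^pH_j(X)\times I^qH_{n-j}(X)\to k$ is a perfect pairing of finite dimensional spaces.
\end{thm}

\begin{thm}\label{thm_lefschetz}
Let $X$ be a $\pa$-pseudomanifold and let $p$ and $q$ be complementary classical perversities. Assume that $\mathcal I_p$ and $\mathcal B_p$ are of finite type. Then so are $\mathcal I_q$ and $\mathcal B_q$, and there are isomorphisms
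\begin{align*}
I^qH^{BM}_{n-j}(X)&\simeq I^pH_j(X;\pa X)^*,\\
I^qH^{BM}_{n-j}(X;\pa X)&\simeq I^pH_j(X)^*,\\
I^{\check q}H^{BM}_{n-1-j}(\pa X)&\simeq I^{\check p}H_j(\pa X)^*,
\end{align*}
compatible up to sign with the exact sequences of the pair.
\end{thm}

\begin{proof}
All the terms of (\ref{eq_tri}) are of finite type, since two of them are. By Lefschetz duality on the manifold $N$, the functor $F\mapsto F^\vee$ exchanges the arrows $\iota$ and $r$ of (\ref{eq_triN}), up to sign. Note that $p_3+q_3=1$.

If $p_3=1$, Proposition \ref{pro_pair} and the uniqueness of extensions of morphisms identify $E_p(\iota)^\vee$ with $\pm E_q(r)$. If $p_3=0$, they identify $E_p(r)^\vee$ with $\pm E_q(\iota)$. In both cases the identification extends to the cones. Thus the dual of the triangle (\ref{eq_tri}) for $p$ is, up to signs, the triangle for $q$:
$$\mathcal R_p^\vee\simeq\mathcal I_q,\qquad \mathcal I_p^\vee\simeq\mathcal R_q,\qquad (\mathcal B_p[-1])^\vee\simeq\mathcal B_q .$$
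It remains to take cohomology.
\end{proof}

The finiteness hypothesis is necessary here too. Two terms of each triangle are minimal extensions, and by Proposition \ref{pro_pair} their pairings are perfect on both sides only if they are of finite type.

\section{Euclidean neighborhood retracts}\label{s_enr}

\begin{thm}\label{thm_enr}
Let $X$ be a $\pa$-pseudomanifold such that $X$ and $\pa X$ are ENRs. Assume that the set $Z$ of Definition \ref{dfn_pa} can be chosen of dimension at most one. Then the hypothesis of Theorem \ref{thm_lefschetz} holds for every classical perversity.
\end{thm}

No other condition is imposed on $Z$. It need not even be locally connected.

\begin{proof}
Let $A$ and $B$ be sheaves of finite type on $X$ with $A|_N\simeq B^\vee|_N$. We claim that $E_p(A|_N)$ and $E_q(B|_N)$ are of finite type. The theorem follows by applying this claim to $k_X$ and $k_{X\setminus\pa X}$, in both orders, and then on $\pa X$, in dimension $n-1$, to $A=B=k_{\pa X}$.

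By Proposition \ref{pro_pair} it is enough to treat one of the two complexes. Exchanging their roles if necessary, we may assume that $p_{n-1}=p_n=:a$. By Theorem \ref{thm_t}\,(2), on $Z$ we then have ${}^p\D^{\le-1}=\D^{\le a}$.

By (\ref{eq_cod2}), $i^*A\in{}^p\D^{\le-1}$ and $i^!(B^\vee)\in{}^p\D^{\ge1}$. So the isomorphism on $N$ extends to a morphism $A\to B^\vee$. Its cone $C$ is of finite type and supported on $Z$. Let $P$ be the fiber of $B^\vee\to\tau_{>a}C$. The triangles
$$A\to P\to\tau_{\le a}C,\qquad (\tau_{>a}C)[-1]\to P\to B^\vee$$
show that $P$ is $p$-minimal, so that $P=E_p(A|_N)$.

Now consider the connecting maps $H^j_c(V;\tau_{>a}C)\to H^{j+1}_c(V;\tau_{\le a}C)$. The source vanishes for $j\le a$. The target vanishes for $j>a$, because $\dim Z\le1$. Hence $H^*_c(V;\tau_{\le a}C)$ injects into $H^*_c(V;C)$, naturally in $V$. So $\tau_{\le a}C$ is of finite type, and so is $P$.
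\end{proof}

\section{Orbit spaces}\label{s_orb}

In this section $k=\Q$.

\begin{thm}\label{thm_orbit}
Let a compact Lie group $G$ act continuously on a closed, connected, oriented topological manifold $M$, and let $X=M/G$.
\begin{enumerate}
\item Assume that $G$ is connected and that some isotropy group is finite. Then the orbits with finite isotropy form a regular part of $X$, and $IC_p$ is of finite type for every perversity $p$.
\item Assume that $X$ is a pseudomanifold. Then $IC_p$ is of finite type for every classical perversity $p$.
\end{enumerate}
In both cases $I^pH_j(X)$ and $I^qH_{n-j}(X)$, where $n=\dim X$, are finite dimensional and dual to each other.
\end{thm}

In (1) the singular set may have codimension one. The values $p_1=-1$ and $p_1=0$ then play the roles of the absolute and the relative theories, and the conclusion is a Lefschetz duality.

\subsection{Results from Smith theory}
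We use three classical theorems on continuous actions.
\begin{itemize}
\item[(S1)] Every closed subgroup of $G$ has finitely many orbit types on $M$ (Floyd, Mostow; see \cite[Ch. VI, VII]{bo}).
\item[(S2)] For every torus $S\subset G$, the fixed set $M^S$ has finitely many components. Each is an orientable rational cohomology manifold, hence a $\Q$-manifold, of even codimension \cite[Ch. V]{bo}.
\item[(S3)] Let $r$ be the maximal dimension of an orbit and let $t<r$. The union of the orbits of dimension at most $t$ has dimension at most $\dim M-r+t-1$ (\cite{msz}; see also \cite[Ch. IX]{bo}).
\end{itemize}

We also use the slice theorem \cite[II.5]{br}. The isotropy groups near $x$ are conjugate to subgroups of $G_x$. The orbits of a given type form a locally closed set, which is a fiber bundle over its orbit space. With (S1), this shows that all the orbit spaces below have finite covering dimension.

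Finally, let $L$ be the identity component of the centralizer of a torus $S\subset G$. Then
\begin{equation}\label{eq_finite}
M^S/L\to M/G\quad\text{has finite fibers.}
\end{equation}
Indeed, the fixed set of $S$ in an orbit $G/K$ is a compact manifold. Its tangent spaces are images of the $S$-fixed part of the Lie algebra of $G$, so the orbits of $L$ in it are open.

\begin{lem}\label{lem_free}
Let a compact connected Lie group $\Gamma$ act with finite isotropy groups on a space $A$, and let $\theta:A\to B$ be the quotient map.
\begin{enumerate}
\item $\Hh^j\theta_*k$ is the constant sheaf with stalk $H^j(\Gamma)$.
\item If $\Gamma$ is a torus, then $k_B$ lies in the thick subcategory generated by $\theta_*k$.
\item If $A$ is a $\Q$-manifold, then $B$ is a $\Q$-manifold of dimension $\dim A-\dim\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ The action and the K\"unneth formula give a map $\Hh^j\theta_*k\to H^j(\Gamma)\otimes k_B$. On a stalk it is the pullback $H^j(\Gamma/\Gamma_x)\to H^j(\Gamma)$. This is bijective, as $\Gamma_x$ is finite and $\Gamma$ is connected.

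$(2)$ Dividing by one circle at a time, we may assume that $\Gamma$ is a circle. By $(1)$, $\theta_*k$ is the cone of a morphism $k[-2]\to k$, the {\bf Euler class} $c\in H^2(B)$. The cone of $c^l$ is an iterated extension of shifts of $\theta_*k$. For $l$ large we have $c^l=0$, and $k$ is a direct summand of this cone.

$(3)$ Let $d=\dim A$ and $g=\dim\Gamma$. Let $a\le b$ be the extreme degrees in which $\omega_B$ has cohomology. By $(1)$, $\DD\theta_*k$ is an iterated extension of the complexes $\omega_B[j]\otimes H_j(\Gamma)$, for $0\le j\le g$. Its extreme cohomology sheaves are therefore $\Hh^a\omega_B$ in degree $a-g$ and $\Hh^b\omega_B$ in degree $b$. But $\DD\theta_*k=\theta_*k[d]$. Comparing, we find $a=b=g-d$ and $\Hh^a\omega_B\simeq k_B$.
\end{proof}

\subsection{The quotient by a maximal torus}
In this subsection and the next one we work in the following setting. The group $G$ is connected. It acts on a compact connected $\Q$-manifold $M$, the action satisfies (S1) and (S2), and some isotropy group is finite.

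Let $T$ be a maximal torus and $\theta:M\to Y=M/T$ the quotient map. For a subtorus $S$, let $M_S$ be the set of points whose isotropy group in $T$ has identity component $S$. Let $\Phi$ be a component of $M^S$ which meets $M_S$. We call $\Sigma=(\Phi\cap M_S)/T$ a {\bf stratum}, with torus $S$.

By (S1) and (S2), there are finitely many strata and $\Phi\setminus M_S$ has codimension at least two in $\Phi$. So $\Sigma$ is connected. By Lemma \ref{lem_free} it is a $\Q$-manifold, with
\begin{equation}\label{eq_dimSigma}
\dim\Sigma=\dim\Phi-\dim T/S.
\end{equation}
Ordered by increasing $\dim S$, the strata form a decomposition of $Y$. Let $Y_1$ be the open stratum, whose torus is trivial.

\begin{lem}\label{lem_torus}
Assign an integer $a(\Sigma)$ to each stratum $\Sigma\ne Y_1$. There is a complex $P^a$ of finite type on $Y$, equal to $k$ on $Y_1$, such that for the inclusion $h$ of each $\Sigma\neq Y_1$,
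$$h^*P^a\in\D^{\le a(\Sigma)-1},\qquad h^!P^a\in\D^{\ge a(\Sigma)+1}\cap\So^{\ge a(\Sigma)+1+\dim\Sigma}.$$
\end{lem}

\begin{proof}
Since a stratum $\Sigma$ is connected, the finite iterated extensions of $k_\Sigma$ form an abelian subcategory of sheaves, closed under extensions. Let $\mathcal C$ be the category of bounded complexes on $Y$ whose cohomology sheaves have this form on every stratum. It is thick, stable under standard truncations, and generated by the sheaves $k_\Sigma$.

We claim that $\mathcal C$ is the thick subcategory generated by the $\theta_*k_\Phi$, where $\Phi$ runs over the components of the fixed sets of all subtori. Each $\Phi$ is the preimage of a union of strata, so $\theta_*k_\Phi\in\mathcal C$ by Lemma \ref{lem_free}\,(1). Conversely, $\theta^{-1}\Sigma$ is obtained from one $\Phi$ by removing finitely many others, and any intersection of such sets is a finite disjoint union of such sets. By Mayer--Vietoris, $k_{\theta^{-1}\Sigma}$ lies in the triangulated subcategory generated by the $k_\Phi$. The claim now follows from Lemma \ref{lem_free}\,(2).

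Each $\theta_*k_\Phi$ is of finite type and self-dual up to a shift. Hence $\mathcal C$ consists of complexes of finite type and is stable under $\DD$. If $h$ is the inclusion of a locally closed union of strata, then $\mathcal C$ is stable under $h_!h^*$. It is therefore stable under $h_*h^!=\DD h_!h^*\DD$ as well.

We may thus carry out Deligne's construction inside $\mathcal C$. Start from $k$ on $Y_1$ and add the strata one at a time. At each step, let $j$ be the inclusion of the previous open set and $h$ that of the new stratum $\Sigma$. Replace $P$ by the fiber of $j_*P\to h_*\tau_{\ge a(\Sigma)}h^*j_*P$. The resulting complex $P^a\in\mathcal C$ satisfies the two standard bounds. The soft bound follows, because the cohomology sheaves of $h^!P^a$ are iterated extensions of $k_\Sigma\in\So^{\ge\dim\Sigma}$.
\end{proof}

\subsection{The transfer}
Let $X=M/G$ and $n=\dim M-\dim G$. The set $U$ of orbits with finite isotropy is open. By Lemma \ref{lem_free} it is a $\Q$-manifold of dimension $n$.

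\begin{pro}\label{pro_transfer}
If $\dim X\le n$, then $E_p(k_U)$ is of finite type for every perversity $p$.
\end{pro}

\begin{proof}
Write $I=E_p(k_U)$ and $\pi=\pi_p$. Let $\rho:Y\to X$ be the projection and put $Y_U=\rho^{-1}(U)\subset Y_1$. Set $m=\dim G/T$, so that $\dim Y_1=n+m$.

Given a stratum $\Sigma$ with torus $S$, let $L$ be the centralizer of $S$ in $G$. It is connected and contains $T$. Put
$$m_\Sigma=\dim L/T,\qquad \delta_\Sigma=\dim\Sigma-m_\Sigma,$$
$$a(\Sigma)=\pi(\delta_\Sigma),\qquad b(\Sigma)=a(\Sigma)+m-m_\Sigma.$$
We shall construct morphisms
\begin{equation}\label{eq_three}
\rho^*I\longrightarrow P^a\longrightarrow P^b[m]\longrightarrow\rho^!I
\end{equation}
and deduce that $I$ is a direct summand of $\rho_*P^a$.

{\it Step 1: the middle arrow.} Let $\alpha$ be a positive root, viewed as a character of $T$. Let $Y^\alpha$ be the union of the strata on whose torus $\alpha$ is trivial. It is open. The circle $T/\ker\alpha$ acts with finite isotropy groups on $\theta^{-1}(Y^\alpha)/\ker\alpha$, which gives an Euler class $c_\alpha\in H^2(Y^\alpha)$.

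Let $a'$ be any assignment of integers to the strata. Let $a''$ equal $a'$ on $Y^\alpha$ and $a'+2$ elsewhere. By Lemma \ref{lem_ext}, $P^{a'}$ and $P^{a''}$ agree on $Y^\alpha$. On a stratum outside $Y^\alpha$ we have $h^*P^{a'}\in\D^{\le a'-1}$ and $h^!P^{a''}[2]\in\D^{\ge a'+1}$. So multiplication by $c_\alpha$ extends to a morphism $P^{a'}\to P^{a''}[2]$.

Compose these morphisms over all positive roots, starting from $a$. There are $m/2$ positive roots, and $(m-m_\Sigma)/2$ of them are nontrivial on the torus of $\Sigma$. We obtain a morphism $P^a\to P^b[m]$. On $Y_1$ it is the class $c=\prod c_\alpha\in H^m(Y_1)$.

{\it Step 2: a dimension count.} Fix a stratum $\Sigma$, possibly $Y_1$, with its associated $S$, $\Phi$ and $L$. Let $\Phi_{(H)}$ be the set of points of $\Phi$ whose isotropy group in $L$ is conjugate to a given $H\supset S$. Put
$$\Sigma_{(H)}=\Sigma\cap(\Phi_{(H)}/T),\qquad e=\dim H-\dim S.$$
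By (S1), the nonempty sets $\Sigma_{(H)}$ with $\dim H>0$ form a decomposition of $Y\setminus Y_U$. On such a piece $\rho$ factors as
$$\Sigma_{(H)}\overset{u}{\longrightarrow}B=\Phi_{(H)}/L\overset{v}{\longrightarrow}X.$$
The map $v$ takes its values in $X\setminus U$, and it is light by (\ref{eq_finite}).

The set $\Phi_{(H)}$ is a bundle over $B$ with fiber $L/H$, and $\dim L/H=m_\Sigma+\dim T/S-e$. By (\ref{eq_dimSigma}),
$$\dim B\le\delta_\Sigma+e.$$
A fiber of $u$ is the quotient of an open subset of $L/H$ by an action of $T/S$ with finite isotropy groups. It therefore has dimension at most $m_\Sigma-e$.

Let $h$ now denote the inclusion of $\Sigma_{(H)}$ in $Y$. Theorem \ref{thm_t}\,(3) gives $v^*I\in{}^p\D^{\le-1}$ and $v^!I\in{}^p\D^{\ge1}$. By Theorem \ref{thm_t}\,(2), (\ref{eq_fibS}) and (\ref{eq_fib}), for every $s\ge\dim B$ we get
\begin{equation}\label{eq_est}
h^*\rho^*I\in\So^{\le\pi(s)+s-1+m_\Sigma-e},\qquad h^!\rho^!I\in\D^{\ge\pi(s)+1-m_\Sigma+e}.
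\end{equation}

{\it Step 3: the outer arrows.} Suppose first that $\Sigma\ne Y_1$, and take $s=\delta_\Sigma+e$. Since $a(\Sigma)-e\le\pi(s)\le a(\Sigma)$, (\ref{eq_est}) gives the bounds on $I$ below. The bounds on $P^a$ and $P^b$ come from Lemma \ref{lem_torus} and Theorem \ref{thm_t}\,(3):
\begin{align*}
h^*\rho^*I&\in\So^{\le a(\Sigma)+\dim\Sigma-1}, & h^!P^a&\in\So^{\ge a(\Sigma)+\dim\Sigma+1},\\
h^*P^b[m]&\in\D^{\le a(\Sigma)-m_\Sigma-1}, & h^!\rho^!I&\in\D^{\ge a(\Sigma)-m_\Sigma+1}.
\end{align*}
Suppose now that $\Sigma=Y_1$. Then $m_\Sigma=m$ and $e\ge1$. As $v$ is light we may take $s=n$, for which $\pi(s)=0$. We get
\begin{align*}
h^*\rho^*I&\in\So^{\le n+m-2}, & h^!P^a&\in\So^{\ge n+m},\\
h^*P^b[m]&\in\D^{\le-m}, & h^!\rho^!I&\in\D^{\ge2-m}.
\end{align*}
So Lemma \ref{lem_ext} applies to both pairs of complexes. The identity of $k$ on $Y_U$ extends to a morphism $\rho^*I\to P^a$. The isomorphism $k[m]\simeq\omega_{Y_U}[-n]\simeq\rho^!k_U$ on $Y_U$ extends to a morphism $P^b[m]\to\rho^!I$.

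{\it Step 4: the composite.} By adjunction, (\ref{eq_three}) gives
$$I\to\rho_*P^a\to\rho_*P^b[m]\to I.$$
We show that this composite is invertible over $U$. The fibers of $\rho$ over $U$ have the form $T\backslash G/H$ with $H$ finite, and $H^*(T\backslash G/H)=H^*(T\backslash G)$. The class $c$ pulls back, up to sign, to the Euler class of the flag manifold $T\backslash G$. That class is nonzero, since the Euler characteristic is the order of the Weyl group. Hence $c$ defines an isomorphism $k_U\to\Hh^m\rho_*k$.

Over $U$ we have $\rho_*k[m]\in\D^{\le0}$. So the last arrow $\rho_*k[m]\to k_U$ is determined by a map $\Hh^m\rho_*k\to k_U$. This map is nonzero on each component of $U$, because the adjoint $k[m]\to\rho^!k_U$ is an isomorphism. The composite is therefore an automorphism of $k_U$.

Since $E_p$ is fully faithful, the composite is an automorphism of $I$. Thus $I$ is a direct summand of $\rho_*P^a$, which is of finite type.
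\end{proof}

\subsection{Proof of Theorem \ref{thm_orbit}}
{\it Proof of $(1)$.} Here $r=\dim G$. Applying (S3) to each orbit type bundle gives $\dim(X\setminus U)\le n-1$. So $U$ is a regular part, and Proposition \ref{pro_transfer} applies.

{\it Proof of $(2)$.} By (S3), the orbits of non-maximal dimension form a closed subset of $M$ of codimension at least two. Its complement is dense and connected. Let $S$ be a maximal torus of an isotropy group on this complement. By the slice theorem, every isotropy group contains a conjugate of $S$. The orbits for which this conjugate is a maximal torus of the isotropy group form an open set $U_0\subset X$, which contains all the orbits of maximal dimension.

Let $O\subset X$ be nonempty, open and connected. Each component of its preimage in $M$ maps onto $O$, and stays nonempty and connected when a closed set of codimension two is removed. So $O\cap U_0$ is nonempty and connected.

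Now let $U$ be a regular part of the pseudomanifold $X$, and let $i$ be the inclusion of $U\setminus U_0$ in $U$. What we just proved gives $i^!k_U\in\D^{\ge2}$, that is, $\dim(U\setminus U_0)\le n-2$. Shrinking $U$, we may thus assume that $U\subset U_0$.

Let $L$ be the identity component of the centralizer of $S$. Let $X'$ be the disjoint union of the spaces $\Phi/L$, over the components $\Phi$ of $M^S$ which meet the preimage of $U_0$. By (\ref{eq_finite}), the projection $\phi:X'\to X$ is proper and light. The set $U'=\phi^{-1}(U_0)$ consists of the orbits on which $L/S$ has finite isotropy. By the conjugacy of maximal tori, $U_0$ is the quotient of $U'$ by the finite group $N_G(S)/L$. As $U_0$ is connected, the components of $U'$ are permuted transitively. By Lemma \ref{lem_free} they are $\Q$-manifolds, of dimension $\dim U_0=n$.

Since $\phi$ is light, $\dim X'\le n$ and $\dim(X'\setminus\phi^{-1}U)\le n-2$. The actions of $L/S$ on the sets $\Phi$ inherit (S1) and (S2) from $M$. By Propositions \ref{pro_transfer} and \ref{pro_ic}\,(1), the complex $E_p(k_{\phi^{-1}U})=E_p(k_{U'})$ is of finite type. So is its direct image $E_p(\phi_*k_{\phi^{-1}U})$. By averaging, $k_U$ is a direct summand of $\phi_*k_{\phi^{-1}U}$. Hence $IC_p=E_p(k_U)$ is of finite type.

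The last assertion of the theorem follows from Theorem \ref{thm_poincare}. \qed

\section{Some concluding remarks and an example}

\begin{enumerate}
\item On a subanalytic $\pa$-pseudomanifold, with $Z$ subanalytic, Deligne's construction produces constructible complexes. They are $p$-minimal by Theorem \ref{thm_t}\,(4) and (5). The hypothesis of Theorem \ref{thm_lefschetz} is then automatic, and we obtain a duality of the same form as that of \cite{v}, with the same boundary perversity. Our groups are defined by sheaves. We have not compared them with the chain complexes of \cite{v}, and we do not know a description by allowable chains on a general space.

\item Let $f:M\to X$ be a proper continuous map from an oriented $n$-manifold to a pseudomanifold, which is a homeomorphism over a regular part. Assume that for each $r\ge1$ the fibers of dimension at least $r$ lie over a closed set of dimension at most $n-2r-2$. Proposition \ref{pro_ic}\,(3) then applies to $f_*k$. So the intersection homology of $X$, in both middle perversities, is the homology of $M$. This extends the small resolution theorem of \cite{gm2} to maps which need not be stratifiable.
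\end{enumerate}

We finally show that the dimension bound in Theorem \ref{thm_enr} is sharp.

\begin{exa}\label{exa_enr}
On the unit ball of $\R^3$ consider the map $g(x)=(1-|x|^2)(1,x_1)\in\R^2$. Its image is two dimensional and star-shaped about the origin. The fiber over the origin is a $2$-sphere. The other fibers are circles or points.

Let $n\ge6$. Choose disjoint round $n$-balls $\Omega_l\subset S^n$ converging to a point $x_0$ and separated by spheres centered at $x_0$. Choose a flat $3$-ball $A_l$ in the interior of each $\Omega_l$. Let $f:S^n\to X$ collapse the fibers of $g$ in every $A_l$. Then $X$ is a compact pseudomanifold. It is a manifold outside the two dimensional set $Z=f(\{x_0\}\cup\bigcup A_l)$.

Each $f(\Omega_l)$ is homeomorphic to a semialgebraic set. Since $g$ is a homotopy equivalence onto its image, $\Omega_l\to f(\Omega_l)$ is a homotopy equivalence relative to $\pa\Omega_l$. The diameters of the $\Omega_l$ tend to zero, so these homotopies fit together and $f(x_0)$ has arbitrarily small contractible neighborhoods. Thus $X$ is locally contractible and finite dimensional, hence an ENR.

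Take $p_2=0$ and $p_c=1$ for $c\ge3$. On $Z$ we then have ${}^p\D^{\le-1}=\D^{\le1}$. Let $F=f_*k$. This complex lies in $\D^{\le2}$, and $\Hh^2F$ is a direct sum of skyscraper sheaves, one for each $l$. Since $\dim f^{-1}Z=3$, we have $i^!F\in\D^{\ge n-3}\subset\D^{\ge3}$. It follows that $\tau_{\le1}F$ is $p$-minimal, so that $IC_p=\tau_{\le1}F$. As $H^2(S^n)=H^3(S^n)=0$, we get
$$I^pH_{n-3}(X)=H^3(X;\tau_{\le1}F)\simeq H^0(X;\Hh^2F)=\bigoplus_{l\in\mathbb N}k.$$
A vector space of countably infinite dimension is not the dual of any vector space, so duality fails on $X$. This does not come from our choice of definition. By Proposition \ref{pro_ic}\,(3), no complex of finite type on $X$ satisfies the axioms of Goresky and MacPherson for this perversity.
\end{exa}

\begin{thebibliography}{MSZ}
\bibitem[BG]{bg} J. C. Becker, D. H. Gottlieb, The transfer map and fiber bundles, Topology 14 (1975), 1--12.
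\bibitem[BBD]{bbd} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).
\bibitem[Bon]{bon} A. Bondal, Operations on $t$-structures and perverse coherent sheaves, arXiv:1308.2549.
\bibitem[Bor]{bo} A. Borel et al., Seminar on transformation groups, Ann. of Math. Studies 46, Princeton, 1960.
\bibitem[BM]{bm} A. Borel, J. C. Moore, Homology theory for locally compact spaces, Michigan Math. J. 7 (1960), 137--159.
\bibitem[Br]{br} G. Bredon, Introduction to compact transformation groups, Academic Press, 1972.
\bibitem[F]{f} G. Friedman, Intersection homology and Poincar\'e duality on homotopically stratified spaces, Geom. Topol. 13 (2009), 2163--2204.
\bibitem[Ga]{ga} O. Gabber, Notes on some $t$-structures, in Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.
\bibitem[GM1]{gm1} M. Goresky, R. MacPherson, Intersection homology theory, Topology 19 (1980), 135--162.
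\bibitem[GM2]{gm2} M. Goresky, R. MacPherson, Intersection homology II, Invent. Math. 72 (1983), 77--129.
\bibitem[HS]{hs} N. Habegger, L. Saper, Intersection cohomology of cs-spaces and Zeeman's filtration, Invent. Math. 105 (1991), 247--272.
\bibitem[Ka]{ka} M. Kashiwara, $t$-structures on the derived categories of holonomic $\mathcal D$-modules and coherent $\mathcal O$-modules, Mosc. Math. J. 4 (2004), 847--868.
\bibitem[KS]{ks} M. Kashiwara, P. Schapira, Sheaves on manifolds, Springer, 1990.
\bibitem[L1]{l1} J. Lurie, Higher topos theory, Ann. of Math. Studies 170, Princeton, 2009.
\bibitem[L2]{l2} J. Lurie, Higher algebra, 2017.
\bibitem[MSZ]{msz} D. Montgomery, H. Samelson, L. Zippin, Singular points of a compact transformation group, Ann. of Math. 63 (1956), 1--9.
\bibitem[Q]{q} F. Quinn, Homotopically stratified sets, J. Amer. Math. Soc. 1 (1988), 441--499.
\bibitem[Sp]{sp} N. Spaltenstein, Resolutions of unbounded complexes, Compositio Math. 65 (1988), 121--154.
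\bibitem[V]{v} G. Valette, A Lefschetz duality for intersection homology, arXiv preprint, December 2010.
\bibitem[Wi]{wi} R. L. Wilder, Topology of manifolds, Amer. Math. Soc. Colloq. Publ. 32, 1949.
\bibitem[Wo]{wo} J. Woolf, The decomposition theorem and the intersection cohomology of quotients in algebraic geometry, arXiv:math/0110137.
\end{thebibliography}

\end{document}
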